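\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\newtheorem{corollary}{Corollary}
\def\F{\mathbb{F}}

\title{On the codewords of weight smaller than $2q^k$ in the code of points and $k$-spaces in $PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof that every codeword of weight smaller than $2q^k$ in the $p$-ary code $C_k(n,q)$ of points and $k$-spaces of $PG(n,q)$, $q=p^h$, is a scalar multiple of a $k$-space. This statement contains the main theorem of Lavrauw, Storme and Van de Voorde \cite{LSV}, and it is known in this generality from work of Adriaensen and Denaux \cite{AD}. The proof given here is a single induction on $n$, valid for all $k$ and $q$. Its only tool is the bound on the number of roots of a polynomial in one variable.
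\end{abstract}

\section{Introduction}

Throughout, $q=p^h$ with $p$ prime and $h\geq 1$. The points of the projective space $PG(n,q)$ are the one-dimensional subspaces $\langle x\rangle$ of $V(n+1,q)=\F_q^{n+1}$, and there are $\theta_n=(q^{n+1}-1)/(q-1)$ of them. A {\em $k$-space} is a subspace of projective dimension $k$. We identify a set of points with its incidence vector over $\F_p$.

For $1\leq k\leq n-1$, the code $C_k(n,q)$ consists of the $\F_p$-linear combinations of the $k$-spaces. Its dual for the standard scalar product is $C_k(n,q)^\perp$. We write $c_P$ for the symbol of a codeword $c$ at the point $P$, $supp(c)$ for the set of points with $c_P\neq0$, and $wt(c)=|supp(c)|$. Note that $\theta_k<2q^k$.

A point set meeting all $(n-k)$-spaces is a {\em $k$-blocking set}. It is called {\em small linear} if it consists of the points spanned by the non-zero vectors of an $\F_p$-subspace of $V(n+1,q)$ of dimension $hk+1$. Lavrauw, Storme and Van de Voorde showed that, for $k\geq n/2$, the only codewords of this form are the $k$-spaces \cite[Theorem 7]{LSV}. From this they derived their main results on $C_k(n,q)$.

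\begin{result}\label{r1}\cite[Corollary 2]{LSV}
Let $k\geq n/2$. If $c\in C_k(n,q)$ has weight in $]\theta_k,2q^k[$ and is not orthogonal to all $(n-k)$-spaces, then $c$ is a scalar multiple of a non-linear minimal $k$-blocking set.
\end{result}

\begin{result}\label{r2}\cite[Theorem 16]{LSV}
(1) Let $k\geq n/2$ and $p>7$. If $c\in C_k(n,q)$ has weight in $]\theta_k,(12\theta_k+6)/7[$, then $c$ is a scalar multiple of a non-linear blocking set.

(2) The non-zero codewords of least weight in $C_k(n,q)$ are the non-zero scalar multiples of the $k$-spaces.
\end{result}

It later turned out that the codewords in Results \ref{r1} and \ref{r2}(1) do not exist. Lavrauw, Storme, Sziklai and Van de Voorde \cite{LSSV} proved this for $p>5$, using the $1\pmod p$ theorem for small blocking sets. Polverino and Zullo \cite{PZ} showed that the whole interval $]\theta_k,2q^k[$ is empty for $k=n-1$ and all $q$. Adriaensen and Denaux \cite{AD} went from $k=n-1$ to all $k$, by projection and an analysis of the secant lines to the support. Adriaensen \cite{A} then gave a shorter proof for $k=n-1$, based on a generalisation of a lemma of Blokhuis, Brouwer and Wilbrink. The papers \cite{A,AD,PZ} also classify the codewords of weight exactly $2q^k$, which we do not consider. Below that weight, the outcome is the following.

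\begin{theorem}\label{main}
Let $q$ be any prime power and $1\leq k\leq n-1$. Every codeword of $C_k(n,q)$ of weight smaller than $2q^k$ is a scalar multiple of a $k$-space.
\end{theorem}

The purpose of this paper is to prove Theorem \ref{main} directly. We need no blocking sets, no bound for the dual code, and no separate treatment of the plane, of hyperplanes, or of small fields.

We view a codeword as a polynomial function $f$ on $V(n+1,q)$, as is classical \cite{AK,DGM}. Such a function has one more value than the codeword, namely $f(0)$, and the proof rests on this value. By induction, the projection of $f$ from a point $\langle v\rangle$ is $f(0)-f(v)$ times a $k$-space. This fact is used twice: first to find a point with $f(v)=f(0)$, and then to show that $f$ is a cone with this point as vertex. To our knowledge this argument is new; the origin of its ingredients is recorded in Remark \ref{credit}.

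Section \ref{s2} contains the one lemma that we need. In Section \ref{s3}, we prove Theorem \ref{main} and recover Results \ref{r1} and \ref{r2}. Section \ref{s4} is independent of the rest, and recalls how the lower bounds of \cite{LSV} for the dual code follow from a known count.

\section{A bound on the number of non-zero values of a polynomial function}\label{s2}

Every function $f:\F_q^m\to\F_q$ is given by a unique polynomial of degree at most $q-1$ in each variable. Its total degree is denoted by $\deg f$, with $\deg 0=-\infty$. Reduction modulo the polynomials $X_i^q-X_i$ never raises the degree, so $\deg f$ is the least degree of a polynomial representing $f$. In particular, it is unchanged by a linear change of coordinates. Let $N(f)$ be the number of vectors $x$ with $f(x)\neq0$.

Suppose that $m\geq1$ and $f\neq0$. Writing the vectors as $(y,z)$, with $y\in\F_q^{m-1}$ and $z\in\F_q$, we have
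\begin{equation}\label{expand}
f(y,z)=g_0(y)+g_1(y)z+\cdots+g_d(y)z^d,\qquad g_d\neq0,\quad 0\leq d\leq q-1.
\end{equation}
If $g_d(y)\neq0$, then $f(y,z)=0$ for at most $d$ values of $z$. Hence
\begin{equation}\label{slice}
N(f)\geq(q-d)N(g_d)\qquad\mbox{and}\qquad\deg g_d\leq\deg f-d.
\end{equation}

The next lemma is the classical bound on the minimum distance of the generalized Reed--Muller codes \cite{KLP}. We include the standard proof.

\begin{lemma}\label{rm}
Let $j\geq0$ and $0\leq e\leq q-2$ be integers. If $f:\F_q^m\to\F_q$ is non-zero and $\deg f\leq(m-j)(q-1)-e$, then $N(f)\geq(e+1)q^j$.
\end{lemma}

\begin{proof}
Apply (\ref{slice}) to $f$, then to $g_d$, and so on until no variable is left. The successive factors $q-d$ are integers $s_1,\ldots,s_m$ between $1$ and $q$ with
\[
N(f)\geq s_1\cdots s_m,\qquad \sum_i(s_i-1)\geq m(q-1)-\deg f\geq j(q-1)+e.
\]
If two of them satisfy $1<s_a\leq s_b<q$, replace these by $s_a-1$ and $s_b+1$. This keeps the sum and lowers the product. So we may assume that at most one $s_i$ differs from both $1$ and $q$. The product is then $(e'+1)q^{j'}$, where $\sum_i(s_i-1)=j'(q-1)+e'$ and $0\leq e'\leq q-2$. Either $j'>j$, or $j'=j$ and $e'\geq e$, and in both cases the bound follows.
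\end{proof}

\section{The codewords of small weight in $C_k(n,q)$}\label{s3}

\begin{definition}
A function $f:V(n+1,q)\to\F_q$ is {\em projective} if $f(\lambda x)=f(x)$ for all $x$ and all $\lambda\in\F_q^\ast$. It then has a well-defined value at each point of $PG(n,q)$, and $wt(f)$ is the number of points where this value is non-zero.
\end{definition}

The value $f(0)$ is arbitrary and is not counted in $wt(f)$, so $N(f)\leq(q-1)wt(f)+1$. For a vector subspace $U$, let $\chi_U$ be the function that is $1$ on $U$ and $0$ elsewhere.

\begin{theorem}\label{poly}
Let $-1\leq k\leq n$, and let $f$ be a projective function on $V(n+1,q)$ with $\deg f\leq(n-k)(q-1)$ and $wt(f)<2q^k$. Then $f=f(0)\chi_U$ for some vector subspace $U$ of dimension $k+1$.
\end{theorem}

\begin{proof}
If $k=n$, then $f$ is constant. If $k=-1$, then $wt(f)=0$, and we take $U=\{0\}$. This covers $n\leq 0$. We proceed by induction on $n$, and may assume that $0\leq k\leq n-1$ and $f\neq0$.

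\medskip
{\em Step 1: projection from a point.}
Given a vector $v\neq0$, choose coordinates $(y,z)\in\F_q^n\times\F_q$ in which $v=(0,1)$. Expand $f$ as in (\ref{expand}), and put
\[
f_v(y)=\sum_{z\in\F_q}f(y,z).
\]
The sum $\sum_z z^i$ is $0$ for $0\leq i\leq q-2$ and $-1$ for $i=q-1$. So $f_v=0$ if $d\leq q-2$, and $f_v=-g_d\neq0$ if $d=q-1$. In both cases, $\deg f_v\leq(n-1-k)(q-1)$.

The function $f_v$ is projective, because $f$ is. The points $\langle y\rangle$ of $PG(n-1,q)$ correspond to the lines through $\langle v\rangle$, and $f_v(y)$ is the sum of the values of $f$ at the $q$ points other than $\langle v\rangle$ of the corresponding line. Hence $wt(f_v)\leq wt(f)<2q^k$. Finally, $f_v(0)=f(0)+(q-1)f(v)=f(0)-f(v)$. The induction hypothesis for $(n-1,k)$ gives
\begin{equation}\label{proj}
f_v=\bigl(f(0)-f(v)\bigr)\chi_W
\end{equation}
for some vector subspace $W$ of dimension $k+1$, depending on $v$.

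\medskip
{\em Step 2: there is a vector $v\neq0$ with $f(v)=f(0)$.}
Since $wt(f)<2q^k<\theta_n$, there is a vector $u\neq0$ with $f(u)=0$. If $f(0)=0$, take $v=u$. Otherwise, (\ref{proj}) applied to $u$ gives $\theta_k$ lines through $\langle u\rangle$, on each of which the values of $f$ add up to $f(0)\neq0$. As $wt(f)<2\theta_k$, one of these lines has only one point with a non-zero value. That value is $f(0)$.

\medskip
{\em Step 3: for this $v$, the function $f$ does not depend on $z$.}
By (\ref{proj}), we have $f_v=0$, so $d\leq q-2$. Suppose that $d\geq1$; in particular $q\geq 3$. The function $g_d$ on $\F_q^n$ has degree at most $(n-k)(q-1)-d$. By (\ref{slice}) and Lemma \ref{rm},
\[
N(f)\geq(q-d)(d+1)q^k\geq2(q-1)q^k,
\]
since $(q-d)(d+1)-2(q-1)=(d-1)(q-2-d)\geq0$. On the other hand,
\[
N(f)\leq(q-1)(2q^k-1)+1<2(q-1)q^k.
\]
This contradiction shows that $d=0$, that is, $f(y,z)=g_0(y)$.

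\medskip
Now $g_0$ is a projective function on $V(n,q)$ of degree at most $(n-k)(q-1)$. Every point counted by $wt(g_0)$ yields $q$ points counted by $wt(f)$, so $wt(g_0)<2q^{k-1}$. By the induction hypothesis for $(n-1,k-1)$, we have $g_0=f(0)\chi_{U'}$ with $\dim U'=k$. Hence $f=f(0)\chi_U$ with $U=U'\times\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vector subspace $U_K$ underlying a $k$-space $K$ is the zero set of $n-k$ linear forms $\ell_1,\ldots,\ell_{n-k}$, so
\[
\chi_{U_K}=\prod_{i=1}^{n-k}\bigl(1-\ell_i^{\,q-1}\bigr).
\]
If $c=\sum_K\alpha_KK$, then $f=\sum_K\alpha_K\chi_{U_K}$ is a projective function of degree at most $(n-k)(q-1)$, whose value at each point $P$ is $c_P$. If $wt(c)<2q^k$, then Theorem \ref{poly} shows that $c$ is $f(0)=\sum_K\alpha_K\in\F_p$ times a $k$-space.
\end{proof}

\begin{corollary}\label{cor}
Let $q$ be any prime power and $1\leq k\leq n-1$.

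(1) The minimum weight of $C_k(n,q)$ is $\theta_k$, and it is attained only by scalar multiples of $k$-spaces. No codeword has weight in $]\theta_k,2q^k[$.

(2) A small linear $k$-blocking set lies in $C_k(n,q)$ only if it is a $k$-space.

(3) If $n-k\leq l\leq n-1$, then $C_k(n,q)\cap C_l(n,q)^\perp$ has minimum weight $2q^k$.
\end{corollary}

\begin{proof}
Part (1) is immediate from Theorem \ref{main}. So is (2), because a small linear $k$-blocking set has at most $(pq^k-1)/(p-1)<2q^k$ points.

For (3), note that a $k$-space and an $l$-space share $1\pmod p$ points. So $C_l(n,q)^\perp$ contains no non-zero multiple of a $k$-space. It does contain the difference of two $k$-spaces meeting in a $(k-1)$-space, and this codeword has weight $2q^k$.
\end{proof}

Corollary \ref{cor}(1) contains Results \ref{r1} and \ref{r2}. For Result \ref{r2}(1), observe that $q\geq11$ gives $\theta_k<11q^k/10$, and hence $(12\theta_k+6)/7<2q^k$. It also contains Corollary 3 and Theorems 17 and 18 of \cite{LSV}, which concern $q=p$ and $q=p^2$. Part (3), with $l=k\geq n/2$, is the statement that was missing in \cite{LSV} for non-prime $q$; it also follows from \cite{AD}.

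\begin{remark}\label{credit}
Projection from a point is applied to the dual code in \cite[Lemma 11]{LSV}, and to $C_k(n,q)$ itself in \cite{AD}. Step 2 is a form of the usual count of tangents, as in \cite[Theorem 4]{LSV}. The estimate in Step 3 is an instance of the footprint bound, which Geil \cite{G} applied to second weights of generalized Reed--Muller codes.

For $q\geq3$, Theorem \ref{poly} can also be deduced from two harder theorems on these codes: the classification of their minimum weight codewords \cite{DGM}, and the determination of their second weight \cite{E,G,R}. Neither is used above. The induction is short because a projective function has the distinguished value $f(0)$, which determines the scalar in (\ref{proj}).
\end{remark}

\section{The dual code}\label{s4}

In \cite{LSV}, Result \ref{r2}(1) depends on lower bounds for the minimum weight of the dual code. Our proof does not, but for completeness we recall that these bounds have a short proof too. Nothing in this section is new. The bound below is due to Bagchi and Inamdar \cite{BI}, and the count is that of Adriaensen \cite{A}, found earlier by Blokhuis. We only write it out for general $k$.

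\begin{theorem}\label{dual}
Put $\theta=\theta_{n-k}$. Every non-zero $c\in C_k(n,q)^\perp$ has $wt(c)\geq2\theta-2(\theta-1)/p$.
\end{theorem}

\begin{proof}
We may assume that $wt(c)\leq2\theta$. For $1\leq s\leq k-1$, an $(s-1)$-space lies in $\theta_{n-s}>2\theta$ subspaces of dimension $s$, and these partition the points outside it. So each $P\in supp(c)$ can be extended, one dimension at a time, to a $(k-1)$-space $\pi_P$ containing no other point of $supp(c)$.

Fix $P\in supp(c)$, and scale $c$ so that $c_P=1$. Each of the $\theta$ $k$-spaces through $\pi_P$ contains a further point of $supp(c)$. One of them contains exactly one further point $Q$, and then $c_Q=-1$.

Let $\sigma(c)$ be the sum of the symbols of $c$, read as integers in $\{0,\ldots,p-1\}$. Each $k$-space through $\pi_P$ contributes at least $p-1$ to this sum outside $\pi_P$, so $\sigma(c)\geq1+(p-1)\theta$. Using $\pi_Q$, the same holds for $\sigma(-c)$. Now $\sigma(c)+\sigma(-c)=p\cdot wt(c)$ gives the bound.
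\end{proof}

The bound of Theorem \ref{dual} is at least $(4\theta+2)/3$ for $p\geq3$, and equals $(12\theta+2)/7$ for $p=7$. For $p>7$, it is at least $(20\theta+2)/11$, which exceeds $(12\theta+6)/7$ since $\theta\geq12$. These are the bounds of \cite[Theorems 14 and 15]{LSV}.

\end{document}
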